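\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of sharp edge-spectral supersaturation for odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $k\ge2$ and put $g_k(m):=\frac12\bigl(k-1+\sqrt{4m-k^2+1}\bigr)$.
Liu, Lou and Sun proved that, among $m$-edge graphs with spectral radius
larger than $g_k(m)$, the least number of copies of $C_{2k+1}$ is
\[
\Big(\frac{\lceil k^2/2\rceil(k-1)!}{(k+1)^k}+o(1)\Big)m^k .
\]
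We give a short, self-contained proof of this theorem. It uses no
stability theorem, no resolvent expansion and no classification of closed
walks. If the Perron vector has a large entry, we sum the eigenvalue
equation over the vertices of large weight. If it has none, we compare the
odd spectral moments with one another. The proof also shows that the
$o(1)$ term is negative and has order exactly $m^{-1/2}$.
\end{abstract}

\section{Introduction}

Let $\rho(G)$ be the adjacency spectral radius of a graph $G$, and let
$N(F,G)$ be the number of copies of $F$ in $G$. The
Brualdi--Hoffman--Tur\'an problem asks for the largest value of $\rho(G)$
over $F$-free graphs with $m$ edges. Its counting version,
\emph{edge-spectral supersaturation}, asks how small $N(F,G)$ can be when
$\rho(G)$ is larger than that value.

For triangles the threshold is $\sqrt m$. Counting results above it were
obtained by Bollob\'as and Nikiforov \cite{BN} and by Ning and Zhai
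\cite{NZ}, and Chen, Li and Tang \cite{CLT} proved that every $m$-edge
graph satisfies
\begin{equation}\label{eq:triangle}
N(C_3,G)\ge m\bigl(\rho(G)-\sqrt m\bigr).
\end{equation}
Sharp leading constants were found by Li, Lin, Liu and Zhang \cite{LLLZ}
for even cycles, and by Fang, Lin and Zhai \cite{FLZ} for color-critical
graphs of chromatic number at least four.

For longer odd cycles, fix $k\ge2$ and write
\[
g_k(m):=\frac{k-1+\sqrt{4m-k^2+1}}2,\qquad
c_k:=\frac{\lceil k^2/2\rceil(k-1)!}{(k+1)^k}.
\]
When $m$ is large, $\rho(G)>g_k(m)$ forces a copy of $C_{2k+1}$. This is
due to Zhai, Lin and Shu \cite{ZLS} for $k=2$ and to Li, Zhai and Shu
\cite{LZS} for $k\ge3$. Fang, Lin and Zhai \cite{FLZ3} showed that the
same condition forces $\Omega(m^k)$ copies. Liu, Lou and Sun \cite{LLS}
then proved that the minimum is $(c_k+o(1))m^k$, answering questions
raised in \cite{CLT,LLLZ}.

The proof in \cite{LLS} starts from the stability theorem of \cite{FLZ},
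part of a framework built on the graph removal lemma, which places $G$
near a complete bipartite graph. If one side is bounded, the proof expands
a resolvent and estimates the tail. Otherwise it cleans the bipartition,
bounds the number of edges in each side, and sorts the non-injective
closed walks by the way they cross between the sides. We avoid these steps
and prove the theorem with a sharp error term.

\begin{theorem}\label{thm:main}
Let $k\ge2$ be fixed. As $m\to\infty$,
\[
\inf_{\substack{e(G)=m\\ \rho(G)>g_k(m)}}\frac{N(C_{2k+1},G)}{m^k}
=\frac{\lceil k^2/2\rceil(k-1)!}{(k+1)^k}-\Theta_k(m^{-1/2}).
\]
In particular, the infimum is $c_k+o(1)$.
\end{theorem}

Our proof has two cases, according to the largest entry of a unit Perron
vector. If this entry is bounded away from zero, the vertices of
comparable weight form a bounded set $S$. One inequality,
\eqref{eq:key} below, shows both that almost all edges join $S$ to its
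common neighborhood and that $G[S]$ has average degree above $k-1$. The
cycles can then be listed. If all entries are small, deleting the vertices
of linear degree hardly changes the spectral radius. We then use an
analogue of \eqref{eq:triangle} for graphs of small maximum degree
$\Delta$ (Lemma~\ref{lem:moment}). Its point is that, whenever
$\rho(G)\ge\sqrt m$, only an $O_k(\Delta/m)$ \emph{fraction} of the closed
walks of length $2k+1$ repeat a vertex. No structural information is
needed in this case.

Several ingredients come from earlier work. The extremal construction, the
count and optimization in Observation~\ref{obs:count}, the comparison of
the average degree of $G[S]$ with $k-1$, and the use of the $(2k+1)$st
moment are from \cite{LLS}. Dividing into localized and delocalized Perron
vectors follows Li, Liu and Zhang \cite{LLZ} and \cite{LLLZ}. Fang, Lin
and Zhai \cite{FLZ3} apply the eigenvalue equation twice on a bounded side
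and absorb the edges outside it. Our inequality \eqref{eq:key} is a
variant of their estimate that keeps the constant term exact. Cutting a
degenerate odd closed walk into two closed walks is standard; see, for
example, Berger, Lee and Schacht \cite{BLS}. Apart from basic linear
algebra, everything we use is proved below.

Section~2 collects two counting facts and gives the construction.
Section~3 deals with the two cases, and Section~4 combines them.

\section{Preliminaries}

Graphs are finite and simple, and need not be connected. For disjoint
vertex sets $U,W$, let $e(U)$ count the edges inside $U$ and $e(U,W)$ the
edges between $U$ and $W$. Put $N_U(v):=N(v)\cap U$ and
$d_U(v):=|N_U(v)|$. A \emph{Perron vector} of $G$ is a nonnegative
eigenvector $x$ of the adjacency matrix $A(G)$ for the eigenvalue
$\rho(G)$. We write $x(U):=\sum_{v\in U}x_v$ and $\|x\|$ for the Euclidean
norm. Also, $(t)_j:=t(t-1)\cdots(t-j+1)$. The integer $k\ge2$ is fixed,
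implied constants may depend on $k$, and $o(1)$ refers to $m\to\infty$.

The eigenvalues $\rho=\lambda_1\ge\lambda_2\ge\cdots$ of an $m$-edge graph
satisfy $|\lambda_i|\le\rho$ and $\sum_i\lambda_i^2=2m$. In particular,
$\rho\le\sqrt{2m}$. The number $g_k(m)=\sqrt m+\frac{k-1}2-o(1)$ is the
larger root of $z^2-(k-1)z=m-\binom k2$. For large $m$, the condition
$\rho>g_k(m)$ therefore gives
\begin{equation}\label{eq:threshold}
\rho^2-(k-1)\rho>m-\binom k2
\qquad\text{and}\qquad
\rho-\sqrt m\ge\frac12-o(1)>0 .
\end{equation}

\begin{observation}\label{obs:count}
Let $S,D$ be disjoint vertex sets of a graph such that every vertex of $S$
is adjacent to every vertex of $D$. Put $r:=|S|$ and $s:=e(S)$.
\begin{enumerate}
\item[(i)] Exactly $s\,(r-2)_{k-1}(|D|)_k$ copies of $C_{2k+1}$ have one
edge inside $S$ and all other edges between $S$ and $D$.
\item[(ii)] We have $c_k<1/2$. If $2s>(k-1)r$, then
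$s\,(r-2)_{k-1}/r^k\ge c_k$.
\end{enumerate}
\end{observation}

\begin{proof}
Fix an orientation $(u,v)$ of each edge inside $S$. A cycle as in (i) is
uniquely of the form $uvw_1u_1w_2\cdots u_{k-1}w_ku$, with distinct
$u_i\in S\setminus\{u,v\}$ and distinct $w_i\in D$. This gives (i).

For (ii), write
\[
c_k=\frac{\lceil k^2/2\rceil}{(k+1)^2}
\prod_{j=2}^{k-1}\Big(1-\frac j{k+1}\Big),\qquad
\frac{s\,(r-2)_{k-1}}{r^k}
=\frac sr\Big(1-\frac kr\Big)\prod_{j=2}^{k-1}\Big(1-\frac jr\Big).
\]
The first formula shows that $c_k<1/2$. Suppose that $2s>(k-1)r$, so that
$r\ge k+1$. If $r=k+1$, then $s\ge\lceil k^2/2\rceil$, which is the
assertion. If $r\ge k+2$, compare the two products termwise and use
\[
\frac sr\Big(1-\frac kr\Big)\ge\frac{k-1}{k+2}
\ge\frac{k(k-1)}{(k+1)^2}\ge\frac{\lceil k^2/2\rceil}{(k+1)^2}.\qedhere
\]
\end{proof}

The next lemma is a slightly weakened form of de Caen's inequality
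\cite{deCaen}, which plays the same role in \cite{LLS}.

\begin{lemma}\label{lem:degrees}
Let $H$ be a graph with $r\ge1$ vertices, $s$ edges and
$\bar s:=\binom r2-s$ non-edges. Then
\[
P(H):=\sum_{v\in V(H)}d_H(v)\bigl(r-1-d_H(v)\bigr)\ge\frac{4s\bar s}{2r-1}.
\]
\end{lemma}

\begin{proof}
Call a triple $(a,b,c)$ \emph{mixed} if $ab$ is an edge and $bc$ is a
non-edge. There are $P(H)$ mixed triples. Consider the $4s\bar s$
quadruples $(a,b,c,d)$ in which $ab$ is an edge and $cd$ is a non-edge.
Exactly $P(H)$ of them have $b=c$. In each of the others, either $(a,b,c)$
or $(b,c,d)$ is mixed, and the remaining vertex has at most $r-1$
possible values. Hence $4s\bar s\le P(H)+2(r-1)P(H)$.
\end{proof}

The upper bound in Theorem~\ref{thm:main} comes from the construction in
\cite{LLS}, padded with $\Theta(\sqrt m)$ isolated edges.

\begin{proposition}\label{prop:construction}
For all large $m$, some $m$-edge graph $G$ has $\rho(G)>g_k(m)$ and
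$N(C_{2k+1},G)=c_km^k-\Theta(m^{k-1/2})$.
\end{proposition}

\begin{proof}
Put $s:=\lceil k^2/2\rceil$, $\gamma:=1/(2k+2)$ and
$t:=\lfloor(m-\gamma\sqrt m)/(k+1)\rfloor$. Place $s$ edges on a set $S$
of $k+1$ vertices, join $S$ completely to an independent set $D$ of size
$t$, and add isolated edges until there are $m$ edges. Take the unit
vector equal to $(2k+2)^{-1/2}$ on $S$, to $(2t)^{-1/2}$ on $D$, and to
zero elsewhere. Its Rayleigh quotient gives
\[
\rho(G)\ge\sqrt{(k+1)t}+\frac s{k+1}
\ge\Big(\sqrt m-\frac\gamma2-o(1)\Big)+\Big(\frac{k-1}2+\gamma\Big)>g_k(m).
\]
Every copy of $C_{2k+1}$ lies in $S\cup D$ and has at least $k$ vertices
in $D$, because $|S|=k+1$. As $D$ is independent, it has exactly $k$
vertices there, and hence exactly one edge inside $S$. By
Observation~\ref{obs:count}(i),
\[
N(C_{2k+1},G)=s\,(k-1)!\,(t)_k
=c_km^k-k\gamma c_km^{k-1/2}+O(m^{k-1}).\qedhere
\]
\end{proof}

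\section{The two Perron-vector cases}

We begin with the case in which the Perron vector has a large entry. Here
the spectral condition alone determines the structure of $G$, with no
assumption on the number of cycles.

\begin{proposition}\label{prop:large}
Fix $\eta>0$ and let $m$ be large in terms of $k$ and $\eta$. Let $G$ be
an $m$-edge graph with $\rho(G)>g_k(m)$. If a unit Perron vector of $G$
has an entry at least $\eta$, then
\[
N(C_{2k+1},G)\ge c_km^k-O_{k,\eta}(m^{k-1/2}).
\]
\end{proposition}

\begin{proof}
All error terms in this proof are bounded in terms of $k$, $\eta$ and $m$
only, unless another quantity is displayed. Write $\rho:=\rho(G)$, so that
$\sqrt m<\rho\le\sqrt{2m}$. Rescale the Perron vector $x$ so that its
largest entry is $x_u=1$. Then $\|x\|\le1/\eta$. Define
\[
S:=\{v:x_v>1/3\},\qquad T:=V(G)\setminus S,\qquad
D:=\{w\in T:N_S(w)=S\}.
\]
Put $r:=|S|$, $s:=e(S)$ and $X:=x(S)$. Then $1\le X\le r\le9/\eta^2$. Let
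\[
q:=m-s-r|D|=e(S,T\setminus D)+e(T).
\]
We shall show that $q=O(\sqrt m)$ and $2s>(k-1)r$.

First we check that the entries on $T$ are small. By the eigenvalue
equations at $u$ and on $T$,
\[
m<\rho^2=\rho\,x(N(u))\le\rho r+\sum_{w\in T}\rho x_w
\le\rho r+e(S,T)+\tfrac23e(T)\le\rho r+m-\tfrac13e(T).
\]
Thus $e(T)\le3\rho r$. For $w\in T$, the Cauchy--Schwarz inequality gives
$\rho x_w\le r+\|x\|\sqrt{e(T)}=O(\sqrt\rho)$. Hence
$\xi:=\max_{w\in T}x_w=o(1)$.

Next we sum the eigenvalue equation over $S$ and multiply by $\rho$. This
gives $\rho^2X=\sum_{v\in V(G)}d_S(v)\rho x_v$. Expanding $\rho x_w$ for
$w\in T$, we obtain
\[
\rho^2X=\sum_{v\in S}d_S(v)\rho x_v
+\sum_{w\in T}d_S(w)\,x(N_S(w))+\sum_{w\in T}d_S(w)\,x(N_T(w)).
\]
Here $x(N_S(w))$ equals $X$ for $w\in D$, and is at most $X-\frac13$ for
$w\in T\setminus D$. The last sum is at most
$2r\xi\,e(T)\le(X-\frac13)e(T)$. So the last two sums total at most
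\[
r|D|X+q\bigl(X-\tfrac13\bigr)=(m-s)X-\tfrac13q .
\]
Subtracting $(k-1)\rho X$ from both sides and using \eqref{eq:threshold},
we reach the key inequality
\begin{equation}\label{eq:key}
\frac q3+\Big(s-\binom k2\Big)X<\sum_{v\in S}\bigl(d_S(v)-k+1\bigr)\rho x_v .
\end{equation}

The right side is at most $r^2\rho$, so $q=O(\rho)=O(\sqrt m)$. A vertex
$v\in S$ has at most $q$ neighbors in $T\setminus D$, and therefore
\begin{equation}\label{eq:entry}
\rho x_v=x(D)+x(N_S(v))+O(\xi q).
\end{equation}
In particular, $\rho x_v=x(D)+o(\rho)$. Comparing $v$ with $u$ shows that
$x_v=1-o(1)$ for all $v\in S$. We can now exclude $2s\le(k-1)r$.

\medskip
\noindent\textbf{Case 1: $2s<(k-1)r$.}
The right side of \eqref{eq:key} is $(2s-(k-1)r+o(1))\rho\le-\rho/2$,
while the left side is at least $-\binom k2r$. This is impossible for
large $m$.

\medskip
\noindent\textbf{Case 2: $2s=(k-1)r$.}
Here $r\ge k$. If $r=k$, then $S$ is a clique and \eqref{eq:key} reads
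$q/3<0$, which is false. So let $r>k$, and put $P:=P(G[S])$. The graph
$G[S]$ has $s>0$ edges and $r(r-k)/2$ non-edges. Lemma~\ref{lem:degrees}
gives $P>s(r-k)$, and hence $P\ge s(r-k)+1$.

Since $r\binom k2=sk$ and $X=r-o(1)$, the left side of \eqref{eq:key} is
$q/3+s(r-k)+o(1)$. Substitute \eqref{eq:entry} in the right side. The
coefficients $d_S(v)-k+1$ sum to zero, so $x(D)$ cancels and what remains
is
\[
\sum_{v\in S}\bigl(d_S(v)-k+1\bigr)d_S(v)+o(1)+O(\xi q)
=2s(r-k)-P+o(1)+O(\xi q).
\]
Thus \eqref{eq:key} yields $(\frac13-o(1))q<-1+o(1)$, contradicting
$q\ge0$.

\medskip
Therefore $2s>(k-1)r$. Since $|D|=(m-s-q)/r=m/r-O(\sqrt m)$,
Observation~\ref{obs:count} gives
\[
N(C_{2k+1},G)\ge s\,(r-2)_{k-1}(|D|)_k\ge c_km^k-O(m^{k-1/2}).\qedhere
\]
\end{proof}

We turn to the case in which all entries are small. The following lemma
turns the surplus $\rho-\sqrt m$ into cycles whenever the maximum degree
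is small compared with $m$.

\begin{lemma}\label{lem:moment}
Let $F$ be a graph with $m\ge1$ edges, maximum degree $\Delta$ and
spectral radius $\rho\ge\sqrt m$. With $\ell:=2k+1$, we have
\[
N(C_\ell,F)\ge\Big(1-\frac{\ell^2\Delta}{\rho^2}\Big)m^k\bigl(\rho-\sqrt m\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $\ell^2\Delta\le\rho^2$. Let $A:=A(F)$ have eigenvalues
$\rho=\lambda_1\ge\lambda_2\ge\cdots$, and put
$z_i:=\lambda_i/\rho\in[-1,1]$. For odd $j$ with $3\le j\le\ell$,
\[
\frac{\tr A^j}{\rho^j}
=\Big(1-\sum_{i\ge2}z_i^2\Big)+\sum_{i\ge2}z_i^2\bigl(1+z_i^{j-2}\bigr).
\]
The first bracket equals $2-2m/\rho^2\ge0$. Moreover,
$1+z^{j-2}\le2(1+z^{\ell-2})$ for $z\in[-1,1]$: the left side is at most
$2$ when $z\ge0$, and at most $1+z^{\ell-2}$ when $z<0$. Consequently
\begin{equation}\label{eq:compare}
\rho^{\ell-j}\tr A^j\le2\tr A^\ell .
\end{equation}
This also holds for $j=1$, because $\tr A=0$.

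Fix two of the $\ell$ positions of a closed walk of length $\ell$. A walk
that visits the same vertex at both positions splits there into two closed
walks, one of odd length $j$ and one of even length $\ell-j\ge2$. The
value of $j$ depends only on the positions. If $a_v$ denotes the column of
$A$ indexed by $v$, then
\[
(A^{\ell-j})_{vv}=a_v^{\top}A^{\ell-j-2}a_v
\le\rho^{\ell-j-2}\|a_v\|^2\le\rho^{\ell-j-2}\Delta .
\]
By \eqref{eq:compare}, the number of such walks is
\[
\sum_v(A^j)_{vv}(A^{\ell-j})_{vv}
\le\Delta\rho^{\ell-j-2}\tr A^j\le\frac{2\Delta}{\rho^2}\tr A^\ell .
\]
There are $\binom\ell2$ pairs of positions, and exactly
$2\ell N(C_\ell,F)$ closed walks of length $\ell$ repeat no vertex. Hence
\begin{equation}\label{eq:injective}
2\ell\,N(C_\ell,F)\ge\Big(1-\frac{\ell^2\Delta}{\rho^2}\Big)\tr A^\ell .
\end{equation}

Finally, put $h:=\rho-\sqrt m\in[0,\sqrt m]$. Then
$\sum_{i\ge2}\lambda_i^2=2m-\rho^2\le(\sqrt m-h)^2$, which implies
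$\sum_{i\ge2}|\lambda_i|^\ell\le(\sqrt m-h)^\ell$. By the binomial
theorem,
\[
\tr A^\ell\ge(\sqrt m+h)^\ell-(\sqrt m-h)^\ell\ge2\ell\,m^kh .
\]
Inserting this in \eqref{eq:injective} finishes the proof.
\end{proof}

Vertices of large degree but small Perron weight can simply be deleted.

\begin{corollary}\label{cor:small}
There is $\eta=\eta(k)>0$ with the following property for all large $m$.
If $G$ has $m$ edges, $\rho(G)>g_k(m)$, and all entries of some unit
Perron vector of $G$ are less than $\eta$, then $N(C_{2k+1},G)>c_km^k$.
\end{corollary}

\begin{proof}
Let $\ell:=2k+1$. Since $c_k<1/2$, we can fix $0<\delta\le1/(4\ell^2)$
with $(1-\ell^2\delta)/2>c_k$. Take $\eta:=\delta/4$. Let $x$ be the given
vector and let $L$ be the set of vertices of degree larger than
$\delta m$. If $L=\varnothing$, then Lemma~\ref{lem:moment} and
\eqref{eq:threshold} give
\[
N(C_\ell,G)\ge(1-\ell^2\delta)\bigl(\tfrac12-o(1)\bigr)m^k>c_km^k .
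\]

Suppose that $L\ne\varnothing$ and put $F:=G-L$. Then
$e(F)\le(1-\delta)m$, so $\sqrt{e(F)}\le(1-\delta/2)\sqrt m$. Let $y$
agree with $x$ on $L$ and vanish elsewhere. As $|L|\le2/\delta$, we have
$\|y\|^2\le\delta/8$. The vector $x-y$ is supported on $V(F)$ and has norm
at most $1$, and $y^{\top}A(G)y\ge0$. Therefore
\[
\rho(F)\ge(x-y)^{\top}A(G)(x-y)\ge\rho(G)\bigl(1-2\|y\|^2\bigr)
\ge(1-\delta/4)\sqrt m .
\]
It follows that $\rho(F)-\sqrt{e(F)}\ge\delta\sqrt m/4$ and
$2e(F)\ge\rho(F)^2\ge m/2$. All degrees in $F$ are at most $\delta m$, so
Lemma~\ref{lem:moment} yields
\[
N(C_\ell,G)\ge N(C_\ell,F)
\ge(1-2\ell^2\delta)\Big(\frac m4\Big)^k\frac{\delta\sqrt m}4
=\Omega(m^{k+1/2}).
\]
This exceeds $c_km^k$ for large $m$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Take $\eta=\eta(k)$ from Corollary~\ref{cor:small}. Let $m$ be large, let
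$G$ be an $m$-edge graph with $\rho(G)>g_k(m)$, and choose a unit Perron
vector of $G$. Apply Proposition~\ref{prop:large} if some entry is at
least $\eta$, and Corollary~\ref{cor:small} otherwise. In both cases
\[
N(C_{2k+1},G)\ge c_km^k-O_k(m^{k-1/2}).
\]
Proposition~\ref{prop:construction} supplies the matching upper bound on
the infimum for every large $m$.
\end{proof}

\end{document}
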